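\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\CC{{\mathbb C}}
\newcommand\LL{{\mathbb L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\groth{{\mathfrak G}}
\newcommand\KT{K{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\pagestyle{plain}
\title{Quiver coefficients of type $A$ via truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\bf quiver coefficient} is an integer that appears when the $K$-class of an orbit closure of quiver representations is written in the stable Grothendieck basis of [Buch, '08]. We give a subtraction-free formula for all of these numbers in type $A$, with the arrows oriented arbitrarily. Such formulas were known for equioriented quivers and for $A_3$. The coefficients count leaves of a single truncation tree, in the sense of [Knutson--Yong, '04], and are therefore Schubert structure constants. We also obtain a rule in terms of increasing tableaux, and a stable component formula.
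\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a quiver of type $A_n$: its vertices are $1,\ldots,n$, and $i$ is joined to $i+1$ by one arrow, pointing either way. Put $E_i=\CC^{e_i}$ and $M_i=\bigoplus_{j\to i}E_j$. The group $\prod GL(E_i)$ acts on the space $V=\bigoplus_{j\to i}\Hom(E_j,E_i)$ of representations. Let $\Omega\subseteq V$ be the closure of the orbit of a representation $R$, and let $d$ be its codimension. Following A.~Buch~\cite{B08}, the {\bf quiver coefficients} of $\Omega$ are the integers in the expansion of its equivariant $K$-class
\begin{equation}\label{eq:def}
[\cO_\Omega]=\sum_\mu c_\mu(\Omega)\,G_{\mu_1}(E_1-M_1)\cdots G_{\mu_n}(E_n-M_n).
\end{equation}
Here $\mu_i$ is a partition with at most $e_i$ rows, and $G_{\mu_i}$ is a stable Grothendieck polynomial. The expansion is unique and finite~\cite{B08}. Write $|\mu|=\sum|\mu_i|$. The coefficients with $|\mu|=d$ give the cohomology class of $\Omega$, and hence Chern class formulas for degeneracy loci of zigzags of vector bundle maps. Buch conjectured that $(-1)^{|\mu|-d}c_\mu(\Omega)\geq 0$.

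Quiver coefficients include the Littlewood-Richardson coefficients, and the problem of saying what they count goes back to Buch and W.~Fulton~\cite{BF}. When all arrows point the same way, it was solved in cohomology by A.~Knutson, E.~Miller and M.~Shimozono~\cite{KMS}, and in $K$-theory in \cite{B05,M,BKSTY}. Buch~\cite{B08} solved it for $n=3$. To our knowledge no rule has been published for any other orientation. The algorithm of~\cite{B08} and the residue formulas of \cite{Ri,A} apply in general, but they involve cancellation; see \cite{Ka} for positivity in some special cases. The formulas of Buch and R.~Rim\'anyi~\cite{BR} and of R.~Kinser, Knutson and J.~Rajchgot~\cite{KKR} are positive for every orientation, but they are not expansions of the form (\ref{eq:def}). The difficulty of passing from such formulas to quiver coefficients is noted in the introduction of~\cite{B08}.

Our main result solves the problem for every quiver of type $A$, in $K$-theory. From $R$ we build one permutation $\hat v$, and Theorem~\ref{thm:tree} says that $(-1)^{|\mu|-d}c_\mu(\Omega)$ is the number of leaves with a prescribed label in a tree grown from $\hat v$. As a corollary, $c_\mu(\Omega)$ is a Schubert structure constant of a flag variety. This was proved for equioriented quivers by Buch, F.~Sottile and A.~Yong~\cite{BSY}. Theorem~\ref{thm:tab} gives a nonrecursive rule, and an analogue for all orientations of the stable component formula of \cite{KMS,B05,M}.

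The method is that of Knutson and Yong~\cite{KY}. They enlarge a permutation until the quantity to be expanded becomes a \emph{truncation} of one Grothendieck polynomial, meaning that its last variables are set to zero. A.~Lascoux's transition formula~\cite{L} then expands the truncation without cancellation. We reach this situation in two steps. First we replace $R$ by its presentations by generators and relations. This truncates each factor of (\ref{eq:def}) to a polynomial in its own set of variables, and turns the sum into one double Grothendieck polynomial (Theorem~\ref{thm:double}). The same variables occur in both of its alphabets, so \cite{KY} does not yet apply. The second step removes one alphabet by spreading apart the values of the permutation.

Several ingredients come from elsewhere. Relating quiver loci to Schubert varieties is an idea of A.~Zelevinsky~\cite{Z}, extended to all orientations by Kinser and Rajchgot~\cite{KR}. Our block matrix has the shape of theirs, but we fill it with a presentation instead of a representation. Spaces of presentations are studied in~\cite{DF}, and the variety $Y$ of Section~3 is M.~Reineke's framed moduli space~\cite{Re}. Section~4 follows \cite{KMS,B05,M} in cutting pipe dreams into horizontal bands. The appearance of a stable polynomial in each band parallels B.~Pawlowski's theorem on interval positroid varieties~\cite{P}.

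\section{The permutation of an orbit and the main results}

Write $j\leadsto i$ if $Q$ has a directed path, possibly of length zero, from $j$ to $i$. Let $I_{ab}$ be the indecomposable representation supported on the interval $[a,b]$, and let
\[h_{ab}=\dim\Hom_Q(R,I_{ab}).\]
Thus $h_{ab}$ counts the summands $I_{a'b'}$ of $R$ for which $J=[a,b]\cap[a',b']$ is nonempty, no arrow enters $J$ from the rest of $[a',b']$, and no arrow leaves $J$ for the rest of $[a,b]$.

Fix integers $t_1,\ldots,t_n$, not all zero, with $t_i\geq\dim\ker(M_i\to E_i)$, where the map is given by $R$. They may be as large as we like. Put $k_i=t_i+e_i-\dim M_i$. These will be the numbers of relations and of generators at the vertex $i$. Let $t=\sum t_i$, $k=\sum k_i$ and $N=t+k$. We write $t_{<i}$, $k_{[a,b]}$ and so on for partial sums.

Divide the rows of a $t\times k$ rectangle into {\bf bands} of heights $t_1,\ldots,t_n$, from top to bottom. Divide its columns into groups of widths $k_n,\ldots,k_1$, from left to right. A cell in band $i$ and column group $j$ is {\bf free} if $j\leadsto i$, and {\bf frozen} otherwise. So each row of band $i$ has $o_i=k-\sum_{j\leadsto i}k_j$ frozen cells. For a $t\times k$ matrix $Z$, put
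\[\zeta(Z)=\begin{pmatrix}Z&\mathrm{Id}_t\\ \mathrm{Id}_k&0\end{pmatrix}\in GL_N .\]
For $1\leq a,b\leq n$, define the {\bf cuts}
\[
\rho_b=\begin{cases}t+k_{>b}&\text{if } b\leftarrow b+1,\\ t_{\leq b}&\text{otherwise,}\end{cases}
\qquad
\kappa_a=\begin{cases}k+t_{<a}&\text{if } a-1\leftarrow a,\\ k_{\geq a}&\text{otherwise,}\end{cases}
\]
and let $\rk_{ab}$ denote the rank of the northwest $\rho_b\times\kappa_a$ corner of a matrix. The matrix of a permutation $w$ has its $1$'s at $(p,w(p))$. Let $v\in S_N$ be the shortest permutation with
\begin{equation}\label{eq:v}
\rk_{ab}(v)=\rk_{ab}(\zeta(0))+\begin{cases}k_{[a,b]}-h_{ab}&\text{if }a\leq b,\\0&\text{if }a>b.\end{cases}
\end{equation}
It exists and is unique by Lemma~\ref{lem:KL} below. In practice, (\ref{eq:v}) tells how many $1$'s lie in each block between the cuts, and one places them from northwest to southeast in every block row and block column.

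Let $D_i$ be the sum of $o_j+e_j$ over those $j<i$ with $t_j>0$. Let $g$ be the permutation, increasing after position $N$, with
\[g(q)=q\quad(q\leq k),\qquad g(k+p)=k+p+D_i\quad(p\text{ a row of band }i).\]
The {\bf stretched permutation} of $\Omega$ is $\hat v=gv$.

\begin{Example}\label{ex:1}
Let $Q=(1\to2\leftarrow3)$ and $R=I_{11}\oplus I_{23}$, so that $\Omega$ is the hyperplane on which the first arrow vanishes. Choose $(t_i)=(0,1,1)$. Then $(k_i)=(1,0,2)$, and the only frozen cell of the $2\times3$ rectangle is $(2,3)$. The cuts are $(\rho_b)=(0,4,2)$ and $(\kappa_a)=(3,2,4)$, and $v=13254$. Since $(D_i)=(0,0,1)$, we get $\hat v=132645$.
\end{Example}

We now recall the {\bf truncation tree} $\KT_t(w)$ of~\cite{KY}. Its root is labeled $w$. A vertex whose label has no descent after position $t$ is a {\bf leaf}. Suppose instead that the label $u$ has its last descent at $l>t$. Let $m$ be largest with $u(m)<u(l)$, and let $u'=u\,(l\;m)$. Call $j<l$ a {\bf pivot} if $\ell(u'\,(j\;l))=\ell(u')+1$. The vertex has one child for each nonempty set of pivots $j_1<\cdots<j_s$, labeled $u'\,(j_1\;l)\cdots(j_s\;l)$. If there are no pivots, the branch dies and does not count as a leaf. The tree is finite, and \cite{KY} describes its edges as ``marching'' moves on the diagram of $u$.

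For a partition $\lambda$ with at most $l$ rows, let $\pi(\lambda,l)$ be the {\bf Grassmannian permutation} that sends $p$ to $p+\lambda_{l+1-p}$ for $p\leq l$ and increases after position $l$. Say that $\mu$ {\bf fits} if each $\mu_i$ has at most $e_i$ rows and $t_i$ columns. Any $\mu$ in (\ref{eq:def}) fits for a suitable choice of the $t_i$. If $\mu$ fits, let $\Lambda(\mu)$ be the partition with the $t$ parts
\[D_i+o_i+(\mu_i')_j\qquad(1\leq i\leq n,\ 1\leq j\leq t_i),\]
where $\mu_i'$ is the conjugate of $\mu_i$.

\begin{Theorem}\label{thm:tree}
Let $Q$ be any quiver of type $A$, and let $\Omega$ be any orbit closure. If $\mu$ fits, then
\[(-1)^{|\mu|-d}c_\mu(\Omega)=\text{ the number of leaves of $\KT_t(\hat v)$ labeled $\pi(\Lambda(\mu),t)$.}\]
\end{Theorem}

\begin{Example}
In Example~\ref{ex:1}, the root of $\KT_2(132645)$ has pivots $2$ and $3$. The three branches are
\begin{align*}
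132645&\longrightarrow 15234,\\
132645&\longrightarrow 13524\longrightarrow 14325\longrightarrow 24135,\\
132645&\longrightarrow 15324\longrightarrow 25134.
\end{align*}
The leaves have shapes $(3,0)$, $(2,1)$ and $(3,1)$, and $\Lambda(\mu)=(2+|\mu_3|,|\mu_2|)$. They contribute
\[G_1(E_3)+G_1(E_2-M_2)-G_1(E_2-M_2)\,G_1(E_3),\]
which is indeed $[\cO_\Omega]=1-[E_1\otimes E_2^\vee]$.
\end{Example}

Let $C_{\sigma,\tau}^{\pi}$ denote the Schubert structure constants in the $K$-theory of a sufficiently large flag variety.

\begin{Corollary}\label{cor}
Suppose $\mu$ fits, and let $L$ be at least the largest part of $\Lambda(\mu)$. Put $\tau=\pi((L^k),N)$ and $\hat\pi=\pi((L^k,\Lambda(\mu)),N)$. Then $c_\mu(\Omega)=C_{\hat v,\tau}^{\hat\pi}$.
\end{Corollary}

Since $\hat v$ has no descent after position $N$, these structure constants belong to the family studied by M.~Kogan~\cite{Ko} in cohomology and by Knutson and Yong in $K$-theory.

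Our second rule uses $v$ itself. The {\bf Hecke product} of a word $c_1c_2\cdots$ is the permutation obtained by multiplying the simple transpositions $s_{c_1},s_{c_2},\ldots$ in order, skipping any factor that would lower the length. A tableau is {\bf increasing} if its rows and columns strictly increase. Its word is read up each column, taking the columns from left to right.

Label the cell $(p,q)$ of the rectangle by $p+q-1$. The word of a set of cells is read from right to left in each row, taking the rows from top to bottom. The free cells of band $i$ form a rectangle. Let $\varphi_i$ be its word and $J_i$ its set of labels. Let $\alpha_i$ and $\beta_i$ be the words of the frozen cells of band $i$ to its east and west, respectively. A {\bf factorization} is a sequence $(u_1,\ldots,u_n)$ in which $u_i$ is the Hecke product of a subword of $\varphi_i$, and
\[\alpha_1u_1\beta_1\ \alpha_2u_2\beta_2\ \cdots\ \alpha_nu_n\beta_n\]
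has Hecke product $v$ when each $u_i$ is replaced by a reduced word.

\begin{Theorem}\label{thm:tab}
{\rm(a)} If $\mu$ fits, then $(-1)^{|\mu|-d}c_\mu(\Omega)$ is the number of sequences $(T_1,\ldots,T_n)$ of increasing tableaux, where $T_i$ has shape $\mu_i$ and entries in $J_i$, such that
\[\alpha_1\word(T_1)\,\beta_1\ \cdots\ \alpha_n\word(T_n)\,\beta_n\]
has Hecke product $v$.

{\rm(b)} If $t_i\geq d$ for all $i$, then every $\mu$ with $c_\mu(\Omega)\neq0$ fits, and
\[[\cO_\Omega]=\sum(-1)^{\ell(u_1)+\cdots+\ell(u_n)-d}\,G_{u_1^{-1}}(E_1-M_1)\cdots G_{u_n^{-1}}(E_n-M_n),\]
where the sum is over all factorizations.
\end{Theorem}

The permutations in (b) are attached to the vertices of $Q$, whereas those in the component formulas of \cite{BR,KKR} are attached to the arrows.

\begin{Example}
Let $Q=(1\to2\leftarrow3\to4\leftarrow5)$ and $R=I_{11}\oplus I_{24}\oplus I_{55}$, so $d=2$. Choose $(t_i)=(0,1,2,1,0)$. Then $(k_i)=(1,0,3,0,1)$, and the labeled rectangle, with frozen cells in brackets, is
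\[\begin{matrix}
{[1]}&2&3&4&5\\
{[2]}&3&4&5&{[6]}\\
{[3]}&4&5&6&{[7]}\\
4&5&6&7&{[8]}
\end{matrix}\]
Here $v=235174896=s_4s_1s_6s_7s_2s_3s_8s_5$, and this must be the Hecke product of
\[\word(T_2)\ 1\ 6\ 7\ \word(T_3)\ 2\ 3\ 8\ \word(T_4).\]
Only the letters $4$ and $5$ can be used. The $4$ goes in $T_2$, $T_3$ or both, and the $5$ goes in $T_3$, $T_4$ or both. If $T_3$ receives both letters, it is a row. Of these nine sequences, two consist of three single boxes, namely $(4,4,5)$ and $(4,5,5)$. Hence $c_{(\emptyset,1,1,1,\emptyset)}(\Omega)=-2$.
\end{Example}

Buch~\cite{B08} also defines \emph{dual} quiver coefficients, which are the quiver coefficients of the dual representation of the opposite quiver. Our theorems therefore compute these as well.

\section{Proof of Theorem~\ref{thm:tree} and Corollary~\ref{cor}}

We first fix conventions. Put $x\ominus z=(x-z)/(1-z)$. The {\bf double Grothendieck polynomials} for $S_l$ are defined by
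\[\groth_{w_0}(x\,|\,z)=\prod_{p+q\leq l}(x_p\ominus z_q),\qquad
\groth_{ws_p}=\partial_p\big((1-x_{p+1})\groth_w\big)\ \text{ if }w(p)>w(p+1),\]
where $\partial_p$ is the divided difference in $x_p,x_{p+1}$. They are symmetric in $z_q,z_{q+1}$ unless $q$ is a descent of $w^{-1}$. The single polynomials $\groth_w=\groth_w(x\,|\,0)$ form a basis of $\mathbb Z[x_1,x_2,\ldots]$ with structure constants $C_{\sigma,\tau}^\pi$.

We use the following facts about $G_\lambda$; see \cite{B02} and \cite[\S2]{B08}. The polynomial $G_\lambda(x_1,\ldots,x_l)$ equals $\groth_{\pi(\lambda,l)}$ if $\lambda$ has at most $l$ rows, and is zero otherwise. It has degree at most $\lambda_1$ in each variable. For vector bundles, $G_\lambda(E-F)$ depends only on the class $[E]-[F]$ and ignores trivial summands. If $F$ has $K$-theoretic Chern roots $a_1,\ldots,a_l$, then $G_\lambda(-F)=G_{\lambda'}(1-a_1,\ldots,1-a_l)$.

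Let $r_t$ be the map that sets $x_p=0$ for all $p>t$. The trees enter through the following result.

\begin{Theorem}[Knutson--Yong {\cite[Theorem~3]{KY}}]\label{thm:KY}
For any permutation $w$, the coefficient of $\groth_\pi$ in $r_t(\groth_w)$ is $(-1)^{\ell(\pi)-\ell(w)}$ times the number of leaves of $\KT_t(w)$ labeled $\pi$.
\end{Theorem}

From now on $x=(x_1,\ldots,x_t)$. Let $X_i$ be the list of those $x_p$ with $p$ in band $i$, and let $X_i^c$ be the product of their $c$th powers. A torus acts on $t\times k$ matrices by scaling the rows. We normalize equivariant $K$-classes so that a coordinate hyperplane in row $p$ has class $x_p$.

Let $B_-,B_+\subseteq GL_N$ be the lower and upper triangular groups. For $w\in S_N$, the set
\[\cN_w=\{Z:\zeta(Z)\in\overline{B_-wB_+}\}\]
is a Kazhdan-Lusztig variety. When nonempty, it is irreducible of codimension $\ell(w)$ and has rational singularities, since its product with an affine space is open in a Schubert variety. Its class is
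\begin{equation}\label{eq:GW}
[\cO_{\cN_w}]=\groth_w(x,0^k\,|\,0^k,x)=\sum_{\mathcal D}(-1)^{|\mathcal D|-\ell(w)}\prod_{(p,q)\in\mathcal D}x_p,
\end{equation}
summed over the sets $\mathcal D$ of cells of the rectangle whose word has Hecke product $w$. The sum is the formula of W.~Graham and M.~Willems; see \cite{WY} for all of these statements.

\begin{Theorem}\label{thm:double}
We have $\ell(v)=d+\sum t_io_i$, and
\[\groth_v(x,0^k\,|\,0^k,x)=X_1^{o_1}\cdots X_n^{o_n}\sum_\mu c_\mu(\Omega)\,G_{\mu_1'}(X_1)\cdots G_{\mu_n'}(X_n).\]
\end{Theorem}

\begin{proof}
Let $W_j\subseteq\CC^k$ be the coordinate subspace for column group $j$. The spaces
\[P_i=\bigoplus_{j\leadsto i}W_j=W_i\oplus\bigoplus_{j\to i}P_j,\]
with their inclusions, form a projective representation $P$ of $Q$. Let $\LL$ be the space of $t\times k$ matrices that vanish on the frozen cells. For $Z\in\LL$, the rows in band $i$ are vectors of $P_i$. Let $K(Z)\subseteq P$ be the subrepresentation generated by all the rows, and let
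\[O=\{Z\in\LL: P/K(Z)\cong R\}\]
be the set of presentations of $R$.

This set is nonempty. Indeed, $k_i\geq\dim\operatorname{coker}(M_i\to E_i)$, so there are maps $W_i\to E_i$ that make each $W_i\oplus M_i\to E_i$ onto. They define a surjection $P\to R$, with kernel $K$ say. The space $K_i/\bigoplus_{j\to i}K_j$ is the kernel of $W_i\oplus M_i\to E_i$, which has dimension $t_i$. Lifting bases of these spaces gives the rows of a matrix $Z$ with $K(Z)=K$.

We compute the class of $\overline O$ in two ways.

\begin{Lemma}\label{lem:KL}
The permutation $v$ is well defined, and $\overline O=\cN_v$. Every descent of $v$ is one of the $\rho_b$, and every descent of $v^{-1}$ is one of the $\kappa_a$.
\end{Lemma}

\begin{proof}
Let $Z$ be any $t\times k$ matrix, and let $Z_{ij}$ be its block in band $i$ and column group $j$. In the northwest $\rho_b\times\kappa_a$ corner of $\zeta(Z)$, use the available $1$'s of the identity blocks to clear rows and columns of $Z$. This shows that $\rk_{ab}(\zeta(Z))-\rk_{ab}(\zeta(0))$ is the rank of the submatrix $Z^{ab}$ formed by the blocks $Z_{ij}$ satisfying
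\[
\begin{array}{ll}
i\leq b\ \text{ if }b\to b+1,\qquad& j\leq b\ \text{ if }b\leftarrow b+1,\\
j\geq a\ \text{ if }a-1\to a,& i\geq a\ \text{ if }a-1\leftarrow a.
\end{array}
\]
The blocks of $Z^{b+1,b}$ are those for which the arrow between $b$ and $b+1$ obstructs a path from $j$ to $i$. So $Z\in\LL$ if and only if $Z^{b+1,b}=0$ for all $b<n$.

Now let $Z\in\LL$. If $j\leadsto i$, the displayed conditions force $i,j\in[a,b]$. Hence $Z^{ab}=0$ for $a>b$, and for $a\leq b$ the rank of $Z^{ab}$ is that of $(Z_{ij})_{i,j\in[a,b]}$. A morphism $P\to I_{ab}$ is the same as a linear form on $W_a\oplus\cdots\oplus W_b$, and it vanishes on $K(Z)$ exactly when the form vanishes on the rows of this last matrix. Therefore
\[\operatorname{rank}Z^{ab}=k_{[a,b]}-\dim\Hom_Q(P/K(Z),I_{ab}).\]
A representation is determined up to isomorphism by the dimensions of its spaces of maps to the indecomposables~\cite{Au}. Thus $O$ consists of exactly those $t\times k$ matrices $Z$ for which $\zeta(Z)$ has the ranks prescribed in (\ref{eq:v}).

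The invertible matrices with these ranks form one double coset for the block lower and block upper triangular groups defined by the cuts. It is nonempty because $O$ is. Such a double coset contains a unique shortest permutation $v$, whose descents are as stated, and it is open in its closure $\overline{B_-vB_+}$. So $O$ is a nonempty open subset of the irreducible variety $\cN_v$.
\end{proof}

\begin{Lemma}\label{lem:pres}
The variety $\overline O$ has codimension $d$ in $\LL$, and its class in $\LL$ is
\[\sum_\mu c_\mu(\Omega)\,G_{\mu_1'}(X_1)\cdots G_{\mu_n'}(X_n).\]
\end{Lemma}

\begin{proof}
Let $Y$ be the variety of subrepresentations $K\subseteq P$ with $\dim P_i/K_i=e_i$. It carries bundles $\cE_i=P_i/K_i$ and $\cM_i=\bigoplus_{j\to i}\cE_j$. Order the vertices so that tails precede heads. Once the earlier $K_j$ are chosen, choosing $K_i$ amounts to choosing a rank $t_i$ subbundle $\cA_i$ of $\cH_i=W_i\oplus\cM_i$, with quotient $\cE_i$. So $Y$ is a tower of Grassmann bundles, of dimension $\sum t_ie_i$.

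Let $\Omega_Y\subseteq Y$ be the locus where $P/K$ belongs to $\Omega$. The bundle of frames of the $\cE_i$ over $Y$ is the open subset of $V\times\prod\Hom(W_i,E_i)$ on which every $W_i\oplus M_i\to E_i$ is onto. The preimage of $\Omega_Y$ is a nonempty open subset of $\Omega\times\prod\Hom(W_i,E_i)$. Hence $\Omega_Y$ is irreducible of codimension $d$, and it has rational singularities because $\Omega$ does~\cite{BZ}. Its class is obtained by substituting $\cE_i$ for $E_i$ in (\ref{eq:def}). As $[\cE_i]-[\cM_i]=[W_i]-[\cA_i]$, this reads
\begin{equation}\label{eq:OY}
[\cO_{\Omega_Y}]=\sum_\mu c_\mu(\Omega)\prod_iG_{\mu_i}(-\cA_i).
\end{equation}

Let $U_i$ be the representation of the torus with characters $1-x_p$, for $p$ in band $i$, so that $\LL=\bigoplus\Hom(U_i,P_i)$. Consider
\[\widetilde O=\{(K,Z)\in\Omega_Y\times\LL:K(Z)\subseteq K\}.\]
This is the kernel of the surjection $\LL\to\bigoplus\Hom(U_i,\cE_i)$ of vector bundles on $\Omega_Y$. It is therefore irreducible with rational singularities, and has dimension $\dim\LL-d$. At a general point $P/K\cong R$ and each map $U_i\to\cA_i$ is an isomorphism, so $K=K(Z)$ and $Z\in O$. Conversely, the only point over $Z\in O$ is $(K(Z),Z)$. So the proper map $\widetilde O\to\LL$ is birational onto $\overline O$, which gives the codimension. By Lemma~\ref{lem:KL}, $\overline O$ also has rational singularities, so $[\cO_{\widetilde O}]$ pushes forward to $[\cO_{\overline O}]$. The Koszul complex now gives
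\begin{equation}\label{eq:kos}
[\cO_{\overline O}]=\chi\Big(Y,\ [\cO_{\Omega_Y}]\prod_i\lambda_{-1}(U_i\otimes\cE_i^\vee)\Big),
\qquad\text{where }\lambda_{-1}=\sum_j(-1)^j{\textstyle\bigwedge^j}.
\end{equation}

We evaluate this one Grassmann bundle at a time. Let $f$ be a symmetric polynomial in $t_i$ variables, of degree at most $e_i$ in each. Write $f(\cA_i)$ for its value on the Chern roots of $\cA_i$. We claim that
\[f(\cA_i)\,\lambda_{-1}(U_i\otimes\cE_i^\vee)\quad\text{pushes forward to}\quad f(U_i).\]
Treat the Chern roots $\eta_1,\ldots,\eta_{t_i+e_i}$ of $\cH_i$ as indeterminates. By localization, the pushforward is $\sum_If(\eta_I)\,\Phi_I(U_i)$. Here $I$ runs over the subsets of size $t_i$, and
\[\Phi_I(\xi_1,\ldots,\xi_{t_i})=\prod_{l\notin I}\frac{\prod_j(1-\xi_j/\eta_l)}{\prod_{j\in I}(1-\eta_j/\eta_l)}.\]
The space of polynomials $f$ under consideration has dimension $\binom{t_i+e_i}{t_i}$. It contains the $\Phi_I$, and $\Phi_I(\eta_J)=\delta_{IJ}$. Hence $f=\sum_If(\eta_I)\Phi_I$, which proves the claim. (This is the symmetric interpolation formula of~\cite{CL}.)

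Since $\mu_i$ has at most $e_i$ rows, the claim applies to $f(\xi)=G_{\mu_i'}(1-\xi_1,\ldots,1-\xi_{t_i})$. Then $f(\cA_i)=G_{\mu_i}(-\cA_i)$, while $f(U_i)=G_{\mu_i'}(X_i)$ is a constant on the base. Substituting (\ref{eq:OY}) in (\ref{eq:kos}) and descending the tower proves the lemma.
\end{proof}

In the space of all $t\times k$ matrices, $\LL$ has codimension $\sum t_io_i$ and class $\prod X_i^{o_i}$. Theorem~\ref{thm:double} follows from the two lemmas and (\ref{eq:GW}).
\end{proof}

It remains to remove the second alphabet. For $z=(z_1,\ldots,z_l)$ and a permutation $\sigma$, put
\[\Delta(z)=\prod_{p<q}(z_q\ominus z_p),\qquad z^{\sigma-1}=\prod_{p\leq l}z_p^{\sigma(p)-1}.\]
We regard $\Delta(z)$ as a power series. If $\tilde z$ is a rearrangement of $z$, then $\Delta(z)/\Delta(\tilde z)$ is also a power series, being a signed product of integer powers of the $1-z_p$. The next two identities are variants of standard pushforward formulas.

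\begin{Lemma}\label{lem:id}
Let $\sigma=\pi(\lambda,l)$ be a Grassmannian permutation, and let $\mathbf x=(x_1,\ldots,x_l)$.
\begin{itemize}
\item[(i)] For $w\in S_l$, we have $\groth_{\sigma w}=\sum_z\groth_w(\mathbf x\,|\,z)\,z^{\sigma-1}/\Delta(z)$, summed over all rearrangements $z$ of $\mathbf x$. In particular, $\sum_z z_2z_3^2\cdots z_l^{l-1}/\Delta(z)=1$.
\item[(ii)] The coefficient of $\groth_\sigma$ in a polynomial $f(\mathbf x)$ equals the coefficient of the monomial $\mathbf x^{\sigma-1}$ in $f(\mathbf x)\Delta(\mathbf x)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) First let $w=w_0$. Then $\groth_{w_0}(\mathbf x\,|\,z)$ vanishes unless $z=(x_l,\ldots,x_1)$, in which case it equals $\Delta(z)$. So the right side is $\prod_px_{l+1-p}^{\sigma(p)-1}$, which is the Grothendieck polynomial of the dominant permutation $\sigma w_0$. In general, write $\groth_w(\mathbf x\,|\,z)$ as a sum of products $a(\mathbf x)b(z)$. The right side is then the sum of the $a(\mathbf x)$ times the symmetric functions $\sum_zb(z)z^{\sigma-1}/\Delta(z)$. The operators in the defining recursion commute with multiplication by symmetric functions, and $w$ and $\sigma w$ have the same descents before position $l$. Descending induction on $\ell(w)$ finishes the proof.

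(ii) Work on the variety of flags $A_1\subset\cdots\subset A_l$, with $\dim A_p=p$, in a large vector space with a fixed complete flag $F_\bullet$. Put $L_p=A_p/A_{p-1}$ and $x_p=1-[L_p]$. The Grothendieck polynomials represent the Schubert structure sheaves, and the dual basis consists of the ideal sheaves of the boundaries of the opposite Schubert varieties~\cite[\S2]{GK}. So the desired coefficient is $\chi(X,f\cdot\cO_X(-\partial X))$, where $X=\{A_p\subseteq F_{\sigma(p)}\text{ for all }p\}$. This variety is a tower of projective bundles $\mathbb P(F_{\sigma(p)}/A_{p-1})$. Its boundary is the sum of the zero divisors of the maps $L_p\to F_{\sigma(p)}/F_{\sigma(p)-1}$, so $\cO_X(-\partial X)=L_1\otimes\cdots\otimes L_l$.

The $p$th bundle is the zero locus of $L_p\to A_{p-1}$ inside $\mathbb P(F_{\sigma(p)}/A_{p-1}\oplus A_{p-1})$, where it has class $\prod_{q<p}(x_p\ominus x_q)$. Pushforwards of powers of $L_p$ depend only on the $K$-class of the projectivized vector bundle, so we may compute as if this larger bundle were trivial of rank $\sigma(p)$. On $\mathbb P^{\sigma(p)-1}$, the Euler characteristic of $(1-x_p)x_p^j$ is $1$ for $j=\sigma(p)-1$ and $0$ otherwise. Thus multiplying by $L_p$ and pushing forward has the effect of multiplying by $\prod_{q<p}(x_p\ominus x_q)$ and extracting the coefficient of $x_p^{\sigma(p)-1}$. Apply this for $p=l,\ldots,1$.
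\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\pi=\pi(\Lambda(\mu),t)$, and let $c$ be the coefficient of $\groth_\pi$ in $r_t(\groth_{\hat v})$. We have $\ell(\hat v)=\ell(v)+\sum t_iD_i$, so Theorem~\ref{thm:double} gives $\ell(\pi)-\ell(\hat v)=|\mu|-d$. By Theorem~\ref{thm:KY}, it suffices to show that $c=c_\mu(\Omega)$.

The parts of $\Lambda(\mu)$ coming from band $i$ are at most $D_i+o_i+e_i$, and so are no larger than those coming from later bands. Hence
\begin{equation}\label{eq:pi}
\pi(t_{<i}+j)=t_{<i}+D_i+o_i+\pi(\mu_i',t_i)(j)\qquad(1\leq j\leq t_i).
\end{equation}
Put $y=(x_{t+1},\ldots,x_N)$ and $y^\delta=y_2y_3^2\cdots y_k^{k-1}$. The polynomial $\groth_{\hat v}$ involves only $x$ and $y$. By Lemma~\ref{lem:id}(ii), $c$ is the coefficient of $x^{\pi-1}$ in $\groth_{\hat v}(x,0)\Delta(x)$. Now
\[\Delta(y,x)=\Delta(y)\,\Delta(x)\prod_{p,q}(x_p\ominus y_q),\]
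and $y^\delta$ is a term of lowest degree in $\Delta(y)$, with coefficient $1$. So $c$ is also the coefficient of
\[\mathbf m=y^\delta\,(x_1\cdots x_t)^k\,x^{\pi-1}\]
in $\groth_{\hat v}(x,y)\Delta(y,x)$. By Lemma~\ref{lem:id}(i), this series equals
\[\sum_z z^{g-1}\cdot\groth_v(x,y\,|\,z)\,\frac{\Delta(y,x)}{\Delta(z)},\]
summed over the rearrangements $z$ of $(y,x)$. Each summand is $z^{g-1}$ times a power series, so it contributes only if $z^{g-1}$ divides $\mathbf m$.

Split $z$ into consecutive lists $z^{(0)},z^{(1)},\ldots,z^{(n)}$ of lengths $k,t_1,\ldots,t_n$. For $i\geq1$, the entries of $z^{(i)}$ have exponents at least $k+t_{<i}+D_i$ in $z^{g-1}$. By (\ref{eq:pi}), the variables in $y,X_1,\ldots,X_{i-1}$ have smaller exponents than this in $\mathbf m$. Starting from $i=n$, we see that in a contributing summand each $z^{(i)}$ is a rearrangement of $X_i$. Divisibility then forces $z^{(0)}=y$.

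For all $z$ of this form, $\groth_v(x,y\,|\,z)=\groth_v(x,y\,|\,y,x)$, by the statement about the descents of $v^{-1}$ in Lemma~\ref{lem:KL}. Also $\Delta(y,x)/\Delta(z)=\prod_{i\geq1}\Delta(X_i)/\Delta(z^{(i)})$. By the last assertion of Lemma~\ref{lem:id}(i), these summands add up to
\[y^\delta\,\groth_v(x,y\,|\,y,x)\prod_iX_i^{k+t_{<i}+D_i}\Delta(X_i).\]
To extract $\mathbf m$, cancel $y^\delta$, set $y=0$, and apply Theorem~\ref{thm:double} and (\ref{eq:pi}). We find that $c$ is the coefficient of $\prod_iX_i^{\pi(\mu_i',t_i)-1}$ in
\[\sum_\nu c_\nu(\Omega)\prod_iG_{\nu_i'}(X_i)\,\Delta(X_i).\]
By Lemma~\ref{lem:id}(ii), applied in each band, this coefficient is $c_\mu(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
That truncation coefficients are structure constants is known in general~\cite{LRS}; we verify the form we need. Let $\mathbf x=(x_1,\ldots,x_N)$. By Lemma~\ref{lem:id}, $C_{\hat v,\tau}^{\hat\pi}$ is the coefficient of $\mathbf x^{\hat\pi-1}$ in $\groth_{\hat v}\sum_zz^{\tau-1}\Delta(\mathbf x)/\Delta(z)$. For $t<p\leq N$ we have $\tau(p)=\hat\pi(p)=p+L$, while for $p\leq t$ we have $\tau(p)=p$ and $\hat\pi(p)=\pi(p)\leq t+L$. So $z^{\tau-1}$ divides $\mathbf x^{\hat\pi-1}$ only if $z_p=x_p$ for all $p>t$. The terms of the sum with this property add up to $\Delta(x)\prod_{p>t}x_p^{p+L-1}$. Hence $C_{\hat v,\tau}^{\hat\pi}$ is the coefficient of $x^{\pi-1}$ in $r_t(\groth_{\hat v})\Delta(x)$, which is $c=c_\mu(\Omega)$.
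\end{proof}

\section{Proof of Theorem~\ref{thm:tab}}

We combine Theorem~\ref{thm:double} with the sum in (\ref{eq:GW}). As usual, draw a set $\mathcal D$ of cells as a {\bf pipe dream}. Its cells are crossings. Every other cell of the quadrant contains two elbows, one joining west to north and the other joining south to east. The word of $\mathcal D$ is reduced if and only if no two pipes cross twice. In that case, if $w$ is its product, the pipe entering row $p$ exits through column $w(p)$.

Let $\mathcal F$ be the set of frozen cells, so that $\ell(v)=|\mathcal F|+d$. It is the union of the northwest rectangles $\{p\leq t_{\leq b},\,q\leq k_{>b}\}$ for the arrows $b\to b+1$, and the southeast rectangles $\{p>t_{\leq b},\,q>k_{>b}\}$ for the arrows $b\leftarrow b+1$.

\begin{Lemma}\label{lem:frozen}
If the word of a set $\mathcal D$ of cells of the rectangle has Hecke product $v$, then $\mathcal F\subseteq\mathcal D$. Moreover, $\ell(u_i)\leq d$ in every factorization.
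\end{Lemma}

\begin{proof}
Any word contains a reduced word for its Hecke product, so for the first claim we may assume that $\mathcal D$ is reduced. By (\ref{eq:v}) with $a=b+1$, there is no cell $(p,q)$ of a northwest frozen rectangle with $v(p)=q$. Likewise there is no cell $(p,q)$ of a southeast frozen rectangle with $v(t+q)=k+p$. If $\mathcal D$ misses part of a northwest rectangle, take a missing cell $(p,q)$ as far northwest as possible. The pipe entering row $p$ turns there and exits through column $q$, a contradiction. In a southeast rectangle, a missing cell as far southeast as possible gives $v(t+q)=k+p$ in the same way.

Labels of two cells, one strictly northwest of the other, differ by at least $2$. So when $\mathcal F\subseteq\mathcal D$, commutations transform the word of $\mathcal D$ into
\begin{equation}\label{eq:word}
\alpha_1\omega^{(1)}\beta_1\ \cdots\ \alpha_n\omega^{(n)}\beta_n,
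\end{equation}
where $\omega^{(i)}$ is the word of the free cells of $\mathcal D$ in band $i$. In particular every factorization comes from such a set $\mathcal D$ with Hecke product $v$. Among the free cells of $\mathcal D$ in band $i$, choose a subset $\mathcal D_i$ whose word is a reduced word for $u_i$.

We claim that $\mathcal F\cup\mathcal D_i$ is reduced. Suppose two pipes cross at a northwest frozen cell $(p,q)$. The horizontal one never goes below row $p$, and it visits column $q$ only at $(p,q)$. In rows $1,\ldots,p$ the vertical one stays in column $q$. So they meet only once. The southeast case is symmetric. A double crossing would therefore lie within the free rectangle of band $i$, which is impossible as $\mathcal D_i$ is reduced. Since $\mathcal F\cup\mathcal D_i\subseteq\mathcal D$, we conclude that $|\mathcal F|+\ell(u_i)\leq\ell(v)$.
\end{proof}

The next lemma says that the side walls of the free rectangles impose no conditions.

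\begin{Lemma}\label{lem:walls}
For each $i$ and each row $p$ of band $i$, let $\omega_p$ be a strictly decreasing word with letters in $J_i$. Let $\omega^{(i)}$ be the concatenation of these words over band $i$. If (\ref{eq:word}) has Hecke product $v$, then every letter of $\omega_p$ labels a free cell of row $p$.
\end{Lemma}

\begin{proof}
Let band $i$ have rows $p_0<p\leq p_1$ and free columns $q_0<q\leq q_1$. Then $J_i=[p_0+q_0+1,\,p_1+q_1-1]$, and the free labels in row $p$ form the interval $[p+q_0,\,p+q_1-1]$. The word $\beta_i$ is reduced, and its product sends $p$ to $p+q_0$ for $p_0<p\leq p_1$. The word $\alpha_i$ is reduced, and its product sends $p+q_1$ to $p+k$ for the same $p$. So for $p_0<j<p_1$ we have equalities of Hecke products
\[s_{j+q_0}\,\beta_i=\beta_i\,s_j,\qquad\alpha_i\,s_{j+q_1}=s_{j+k}\,\alpha_i.\]

Suppose some $\omega_p$ has a letter $c<p+q_0$, and take the last such letter in $\omega^{(i)}$. Then $c=j+q_0$ with $p_0<j<p_1$. All later letters of $\omega^{(i)}$ come from lower rows and are at least $c+2$. So we may move $c$ past them, and then past $\beta_i$, where it becomes $j$. The letters from later bands are at least $p_1+1\geq j+2$, so $j$ moves to the end of the word. Thus $j$ is a descent of $v$. But $j$ is not one of the $\rho_b$, contradicting Lemma~\ref{lem:KL}.

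Suppose instead that some $\omega_p$ has a letter $c\geq p+q_1$, and take the first such letter in $\omega^{(i)}$. Then $c=j+q_1$ with $p_0<j<p_1$. Earlier letters of $\omega^{(i)}$ are at most $c-2$, and letters from earlier bands are at most $p_0+k-1$. So $c$ moves to the front of the word as $j+k$, which is then a descent of $v^{-1}$. It is not one of the $\kappa_a$, again a contradiction.
\end{proof}

By S.~Fomin and A.~N.~Kirillov~\cite{FK},
\[G_u(x_1,\ldots,x_l)=\sum(-1)^{|\omega_1|+\cdots+|\omega_l|-\ell(u)}\,x_1^{|\omega_1|}\cdots x_l^{|\omega_l|},\]
summed over the sequences of $l$ strictly decreasing words whose concatenation has Hecke product $u$. Take $w=v$ in (\ref{eq:GW}), cancel the frozen cells using Lemma~\ref{lem:frozen}, and group the terms by factorization. Lemma~\ref{lem:walls} and Theorem~\ref{thm:double} give
\begin{equation}\label{eq:comp}
\sum_\mu c_\mu(\Omega)\prod_iG_{\mu_i'}(X_i)=\sum_{(u_1,\ldots,u_n)}(-1)^{\ell(u_1)+\cdots+\ell(u_n)-d}\prod_iG_{u_i}(X_i).
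\end{equation}
Next, \cite[Theorem~1]{BKSTY} states that
\begin{equation}\label{eq:BKSTY}
G_{u^{-1}}=\sum_T(-1)^{|\sh(T)|-\ell(u)}\,G_{\sh(T)},
\end{equation}
where $T$ runs over the increasing tableaux whose word has Hecke product $u$, and $\sh(T)$ is the shape. Transposing $T$ reverses its word up to commutations. So $G_u$ is given by the same sum with conjugate shapes.

Insert this into (\ref{eq:comp}). The products $\prod_iG_{\mu_i'}(X_i)$ in which each $\mu_i$ has at most $t_i$ columns are linearly independent, and the others vanish. For such $\mu$, then, $(-1)^{|\mu|-d}c_\mu(\Omega)$ counts the sequences of increasing tableaux of shapes $\mu_i$ whose Hecke products form a factorization. (Here $c_\mu(\Omega)$ means $0$ if some $\mu_i$ has more than $e_i$ rows.) Each of these sequences satisfies the condition in (a). Conversely, in a sequence as in (a) the columns of $T_i$ are at most $t_i$ strictly decreasing words, so $\word(T_i)$ is a subword of $\varphi_i$ by Lemma~\ref{lem:walls}. This proves (a).

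The entries in the first row of $T_i$ are distinct, and each occurs in every reduced word for $u_i$. So $T_i$ has at most $\ell(u_i)\leq d$ columns, whatever the $t_i$ are. Taking the $t_i$ large shows that $c_\mu(\Omega)=0$ if some $\mu_i$ has more than $d$ columns. Now suppose that all $t_i\geq d$, and expand the sum in (b) by (\ref{eq:BKSTY}). Only shapes with at most $t_i$ columns occur, and we have just shown that their coefficients are the $c_\mu(\Omega)$. This proves (b).\qed

\medskip\noindent
{\bf Other Dynkin types.}
The proof of Lemma~\ref{lem:pres} needs little beyond the rational singularities of $\Omega$ and $\overline O$. Lemma~\ref{lem:KL} is special to type $A$: it relies on the indecomposables being intervals, whose two endpoints index the steps of two flags. We have not found a substitute in types $D$ and $E$, and we claim no rule there.

\end{document}
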